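\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\K}{{\bf K}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Symplectic decomposition without stability]{Symplectic decomposition of nondegenerate singularities: Arnold-Liouville without topological stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zung proved that a topologically stable nondegenerate singularity of an integrable Hamiltonian system is, up to a finite covering, homeomorphic to a direct product of simplest singularities. We show that if symplectic reductions of direct products are admitted, the stability hypothesis can be dropped and the equivalence made symplectic. This holds for every nondegenerate singularity of a real-analytic system. For smooth systems we give a necessary and sufficient condition. It is satisfied by all stable singularities and by all singularities without hyperbolic components, and it can fail in three degrees of freedom.
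\end{abstract}

\keywords{Integrable Hamiltonian system, nondegenerate singularity, non-splitting condition, symplectic reduction, action-angle coordinates.}

\maketitle

\section{Introduction}

Near a regular compact leaf, an integrable Hamiltonian system (IHS) is symplectically a product of cylinders. Zung \cite[Theorem 7.3]{Z} found the counterpart of this fact for a nondegenerate singular leaf $N$. If $N$ is topologically stable (``non-splitting''), then a finite covering of its neighborhood is homeomorphic, with its Lagrangian foliation, to a direct product of regular, elliptic, hyperbolic and focus-focus components.

Neither the hypothesis nor the word ``homeomorphic'' can simply be removed. There are splitting singularities with no such decomposition \cite[Chapter 9]{BF}, and splitting does occur in systems with rotational symmetry (see \cite[Remark 1]{KoO}). Moreover, Bolsinov and Izosimov \cite{BI} constructed a stable singularity which is not diffeomorphic to an almost direct product.

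So we ask: in what sense is an arbitrary nondegenerate singularity, with its symplectic form, made of the simplest ones?

Later work has mostly stayed within the stable class. Almost direct products of various types were classified topologically by Oshemkov, Izosimov and Kozlov \cite{Os,Iz,KoO}. Symplectic invariants were found for one degree of freedom \cite{DMT}, for focus-focus leaves in dimension four \cite{VN,PT}, and for simple saddle-saddle leaves \cite{DV}. Kudryavtseva and Oshemkov \cite{KuO} proved structural stability for a subclass of the analytic stable singularities, and Kudryavtseva has announced a symplectic classification of structurally stable ones \cite{Ku}. We know of no structure theorem covering splitting singularities of arbitrary type.

Our answer adds one operation to products and finite quotients, namely symplectic reduction by first integrals. We fix four systems, one of each simplest type, and prove (Theorem \ref{thm:main}):

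\smallskip
{\it Every nondegenerate singularity of a real-analytic IHS, of any rank and Williamson type, stable or not, has a finite covering which is symplectomorphic, with its Lagrangian foliation, to a reduction of a direct product of copies of these four systems.}
\smallskip

The covering group is an elementary abelian $2$-group, and it acts on the product component-wise. Conversely, every such reduction has only nondegenerate singularities.

For smooth systems the decomposition exists if and only if, on some finite covering, the quadratic integrals of the local normal form extend (up to flat terms) to global first integrals. We call this property tameness. It holds when there are no hyperbolic components, and it holds for all stable singularities. So the symplectic statement applies wherever Zung's theorem does, including the example of \cite{BI}. One might hope that it applies to all smooth nondegenerate singularities. This is false, even topologically (Theorem \ref{thm:counter}).

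Our product is neither minimal nor canonical. For stable singularities Zung's theorem remains the sharper topological statement, since it needs no reduction, and we use it to treat the smooth stable case. As in \cite{Z}, the positive results for smooth systems rest on Eliasson's local normal form. It is pointed out in \cite{KuO} that a complete proof of it for all Williamson types may not be in the literature. The analytic case needs only Vey's theorem.

Building spaces by reduction from copies of one block goes back to Delzant \cite{De}. The closest precedent for our construction is the family of hypertoric Hitchin systems of Hausel and Proudfoot, which are defined as reductions of products of Tate curves \cite{MW,DMS,GM}. We borrow the charts of the Tate curve from there. We also use a Pontryagin-Thom collapse, and cocycles of first integrals in the manner of \cite{Du,Z2,VN}.

{\bf About the notations}. An IHS is a map $F=(F_1,\dots,F_n):(M^{2n},\omega)\to\R^n$ with commuting components, independent almost everywhere. Its leaves are the connected components of the level sets. Throughout, $N\subset F^{-1}(0)$ is a compact leaf whose singular points are nondegenerate, and $U$ is a saturated neighborhood of $N$, which we shrink when necessary. A {\sc first integral} on an open set is a smooth function commuting with $F$. A complex function counts as two real ones. Pull-backs of functions keep their names. All maps that we construct are $C^\infty$, also for analytic systems.

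{\bf Organization of the paper}. Section \ref{s:local} treats local first integrals. Section \ref{s:walls} introduces tameness and verifies it in the three cases above. Section \ref{s:simplest} defines the four systems and their reductions, and Section \ref{s:maps} maps a tame singularity to each of them. Section \ref{s:aa} gives the action-angle formula, from which the main theorem is deduced in Section \ref{s:main}. The counterexamples are in Section \ref{s:examples}.

\section{Local structure of first integrals}\label{s:local}

An {\sc elliptic block} is the plane $\C$ with its area form and the function $f(z)=|z|^2/2$. A {\sc hyperbolic block} ($\K=\R$) or {\sc focus-focus block} ($\K=\C$) is the space $\K^2$ with coordinates $z=(x,y)$, the form $\re(dx\wedge dy)$ and the function $f(z)=xy$. The flow of $\re f$ is $(x,y)\mapsto(e^tx,e^{-t}y)$.

\begin{thm}[Vey, Eliasson; see \cite{Ve,El,MZ,KuO}]\label{thm:local}
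Every $p\in N$ is the center of a chart $(z_1,\dots,z_k,J,\vartheta)$ in which $\omega$ is the sum of $\sum dJ_i\wedge d\vartheta_i$ and the forms of blocks $z_j$, and for which the $n$ real functions $q=(f(z_1),\dots,f(z_k),J)$ commute with $F$. For an analytic system the chart can be chosen analytic.
\end{thm}

``Chart'' will mean such a chart, analytic if the system is. A {\sc box} is a small closed neighborhood of $p$ given by $|x|,|y|\le\delta$, $|xy|\le\delta^2/4$ in the non-elliptic blocks and by bounds on the other coordinates. A {\sc sector} of a box is obtained by imposing, in each hyperbolic block, one of the four conditions $\pm x\ge|y|$, $\pm y\ge|x|$. A smooth first integral need not be a function of $F$ on a whole box, so we shall glue functions given on sectors.

\begin{lem}\label{lem:glue}
Let a manifold be covered by finitely many closed sets $B_\sigma$. Let $a$ be a function which agrees on each $B_\sigma$ with a smooth function $a_\sigma$. If at each point $v$ all the $a_\sigma$ with $v\in B_\sigma$ have the same Taylor series, then $a$ is smooth.
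\end{lem}

{\it Proof}. Every point close to $v$ lies in some $B_\sigma$ containing $v$. Hence $a$ is differentiable at $v$, and its partial derivatives satisfy the same hypothesis. $\blacksquare$

\begin{prop}\label{prop:int}
Let $a$ be a first integral on a small box.

a) On each sector $D$ we have $a=a_D\circ F$ with $a_D$ smooth.

b) For $v\in D$, the numbers $(\partial^\alpha a_D)(F(v))$ depend only on the leaf of the box through $v$. They define first integrals $\partial^\alpha a$, and $da=\sum\partial_ia\,dF_i$.

c) If there is no hyperbolic block, $a$ is a function of $F$ on the whole box. If $a$ and the system are analytic, $a$ is an analytic function of $F$.
\end{prop}

{\it Proof}. The level sets of $q$ in $D$ are connected, and $a$ is constant on them. Use a section such as $f\mapsto(\delta/2,2f/\delta)$ in each non-elliptic block, and Whitney's theorem on even functions in each elliptic one. This shows that $a$ is a smooth function of $q$ on $D$. The same applies to $F$, and nondegeneracy says that the map expressing $F$ through $q$ is a local diffeomorphism. This gives a), and c) follows (by analytic continuation in the second case).

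Suppose that $D,D'$ differ in one block and are adjacent there. Then $a_D=a_{D'}$ on $F(D\cap D')$. This set is the closure of its interior, so all derivatives agree on it. Any two sectors met by a leaf are joined along that leaf by a chain of such steps. Now b) follows from Lemma \ref{lem:glue}. $\blacksquare$

The formula $da=\sum\partial_ia\,dF_i$ determines $\partial_ia$, so $\partial^\alpha a$ is defined wherever $a$ is. We call a first integral {\sc flat} along a set if all $\partial^\alpha a$ vanish on that set.

\begin{lem}\label{lem:transfer}
Let $b$ be a first integral on $V$, where $V$ is a box or a compact saturated neighborhood of a nondegenerate leaf. Let $r$ be a continuous map from a manifold to the leaf space of $V$. If $F\circ r$ is smooth, so is $b\circ r$.
\end{lem}

{\it Proof}. Cover $V$ by finitely many sectors $D$. The leaf space is Hausdorff, so their images are closed. On the preimage under $r$ of the image of $D$ we have $b\circ r=b_D\circ(F\circ r)$. The Taylor series of this function at $v$ is determined by $F\circ r$ and the numbers $(\partial^\alpha b)(r(v))$, which do not depend on $D$. Apply Lemma \ref{lem:glue}. $\blacksquare$

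The next statement is the uniqueness of the Birkhoff normal form. Note that $(x,y)\mapsto(y,-x)$ and complex conjugation preserve the form of a block, and change $f$ into $-f$ and $\bar f$.

\begin{prop}\label{prop:unique}
Let $z,z'$ be blocks of two charts such that $\{z=0\}$ and $\{z'=0\}$ pass through $p\in N$ and coincide near it. Then they have the same type. If they are elliptic, $f(z')=f(z)$ near $p$. Otherwise, after applying these symmetries to $z'$ if necessary, $f(z')-f(z)$ is real and flat along $\{f(z)=0\}$.
\end{prop}

{\it Proof}. Let $W$ be the common submanifold. Linearize the Hamiltonian fields of the components of $f(z)$ and $f(z')$ at a point of $W$. They vanish on $TW$ and preserve its symplectic orthogonal. Since $f(z')$ is a first integral, its linearized fields are combinations of those of $f(z)$. Comparing eigenvalues, we find that the types agree and that, after a symmetry, the linearizations agree along $W$.

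The two elliptic functions, or the two functions $\im f$, generate commuting circle actions. Their difference generates a circle action with trivial linearization at $p$, so it vanishes.

The fields $X,X'$ of $\re f(z)$ and $\re f(z')$ commute. At each point of $W$ they act semisimply on finite jets of functions, each being diagonal in its own chart. So $X-X'$ acts semisimply. It also acts nilpotently, because its linear part is zero. Hence $\varphi=f(z')-f(z)$ has zero Taylor series along $W$. Expanding $\varphi$ on a sector in the components of $f(z)$, we see that all $\partial^\alpha\varphi$ vanish on $W$. Being first integrals, they vanish on $\{f(z)=0\}$. $\blacksquare$

\section{Walls of the Lagrangian foliation}\label{s:walls}

In a box, the singular set of $F$ is the union of the submanifolds $\{z_j=0\}$. Continue the germ of one of them along $N$. A maximal connected family of germs obtained in this way is called a {\sc wall}. There are finitely many walls, and each has a type.

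By Proposition \ref{prop:unique}, the covector $(\partial_1f(z),\dots,\partial_nf(z))$, taken at points of $N$, is constant along a wall up to sign and conjugation. Fix its value for each wall, and from now on use only blocks which give this value. Different blocks at one point have independent covectors, so a wall does not cross itself. Thus a wall $w$ is the germ of a symplectic submanifold $W_w$ along a compact connected set $N_w\subset N$. If $w$ is elliptic then $N_w$ is open in $N$, so $N_w=N$.

\begin{prop}\label{prop:top}
A homeomorphism of nondegenerate singularities which preserves the foliation maps walls to walls of the same type.
\end{prop}

{\it Proof}. A point is singular if and only if its leaf is not a topological $n$-manifold there. Two walls meet in codimension at least two in each. Hence the singular set is a manifold exactly at the points lying on a single wall, and locally the walls are the closures of the components of this manifold. At such a point the leaf is, according to the type, an $(n-1)$-plane, or two $n$-planes meeting in dimension $n-1$ or $n-2$. $\blacksquare$

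\begin{define}
A singularity is {\sc tame} if each non-elliptic wall $w$ has a $\K$-valued first integral $a_w$ on all of $U$ such that, for a block $z$ of $w$ at any point of $N_w$, the difference $\varphi_w=a_w-f(z)$ is real and flat along $\{f(z)=0\}$.
\end{define}

The condition does not depend on the blocks chosen, and it passes to finite coverings. For an elliptic wall the local functions $f(z)$ patch together to a first integral on $U$, which we also call $a_w$.

\begin{prop}\label{prop:analytic}
If the system is analytic, or has no hyperbolic wall, then it is tame, and $a_w=Q_w\circ F$ for germs $Q_w$ at $0\in\R^n$. In the analytic case $Q_w$ is analytic and $\varphi_w=0$.
\end{prop}

{\it Proof}. The map $q$ sends every neighborhood of a point of $N$ onto a neighborhood of $0$ in the region where its elliptic components are nonnegative. So the germ at $0$ of the image under $F$ of a small neighborhood of $p$ is locally independent of $p\in N$, and hence equals the germ of $F(U)$.

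By Proposition \ref{prop:int}, $f(z)=Q\circ F$ near each $p\in N_w$. By Proposition \ref{prop:unique}, the germ of $Q$ on $F(U)$ is locally independent of $p$, up to real functions flat along $\{Q=0\}$ (exactly, in the elliptic case). Such functions vanish if they are analytic. Since $N_w$ is connected, one germ $Q_w$ serves everywhere. $\blacksquare$

We now turn to topologically stable singularities. As in \cite[\S\S 6--7]{Z} and \cite{BF}, stability means that in suitable coordinates $c_1,\dots,c_n$ on $\R^n$ the bifurcation diagram of $U$ is that of the linear model at a point of maximal corank. Each wall is then mapped into a coordinate subspace, of codimension two for focus-focus walls and one otherwise. We quote two results.

(Z1) \cite[Theorem 7.3]{Z}. A finite covering of a stable singularity is homeomorphic, with its foliation, to a product $V_0\times\dots\times V_k$. Here $V_0$ is regular, and the other $V_j$ are singularities with one degree of freedom, or with two degrees of freedom and only focus-focus singular points.

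(Z2) \cite[Theorem 6.1]{Z}. Suppose the points of maximal corank have $k_e$ elliptic, $k_h$ hyperbolic and $k_f$ focus-focus blocks. Then a torus of dimension $n-k_h-k_f$ has an effective Hamiltonian action on $U$ preserving $F$.

\begin{prop}\label{prop:stable}
A topologically stable singularity has a tame finite covering.
\end{prop}

{\it Proof}. Replace $U$ by the covering of (Z1). Let $W=W_w$ be a non-elliptic wall, mapped by $F$ into the coordinate subspace $\Delta$. It is itself an IHS, with moment map $F:W\to\Delta$ and a nondegenerate leaf $N_w$.

{\it The leaves over $\Delta$}. By Proposition \ref{prop:top}, $W$ is the product of a singular point of some $V_i$ with all the other factors. So a leaf which meets $W$ meets it in a single leaf of $W$. The union $S$ of these leaves is the product of the singular leaf of $V_i$ with the other factors, and $S\subset F^{-1}(\Delta)$.

Near a point of $N$ with only elliptic blocks, $S$ and $F^{-1}(\Delta)$ are manifolds of the same dimension, so they coincide by invariance of domain. Every leaf near $N$ passes close to one of finitely many such points. Hence $S=F^{-1}(\Delta)$, and the leaf spaces of $F^{-1}(\Delta)$ and $W$ are identified.

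{\it A retraction}. A leaf near $N$ is given by a pair $(c,O)$, where $c$ is the value of $F$ on it and $O$ is an orbit of maximal dimension in $N$ near which it passes. Two pairs give the same leaf when they are related by a chain of identifications $(c,O)\sim(c,O')$, each made in one block of a box.

In a focus-focus block the identification holds for all $c$. In a hyperbolic block $z$, some $F_j$ vanishes on $\{z=0\}$, so $F_j$ is $f(z)$ times a nonvanishing function. The identifications there hold under a condition $c_j\ge0$ or $c_j\le0$. Likewise $F(U)$ is given near $0$ by sign conditions on coordinates. The coordinate projection $\mathrm{pr}:\R^n\to\Delta$ preserves all these conditions. Therefore $(c,O)\mapsto(\mathrm{pr}\,c,O)$ defines a continuous map $r$ from $U$ to the leaf space of $W$. It is constant on leaves, and $F\circ r=\mathrm{pr}\circ F$.

{\it The real part of $a_w$}. Let $F^\perp$ consist of the components of $F$ normal to $\Delta$, and let $\alpha$ run over multi-indices in these directions. By Proposition \ref{prop:unique}, the functions $b_\alpha=\partial^\alpha\re f(z)|_W$ are well-defined first integrals on $W$. By Lemma \ref{lem:transfer}, the $b_\alpha\circ r$ are first integrals on $U$. As in Borel's lemma, put
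$$a=\sum_\alpha(b_\alpha\circ r)\,\frac{(F^\perp)^\alpha}{\alpha!}\,\chi(F^\perp/\varepsilon_{|\alpha|}),$$
where $\chi$ is a bump function equal to $1$ near $0$ and the $\varepsilon_j$ decrease fast enough. Then $a$ is a first integral, and $a-\re f(z)$ is flat along $W$, hence along $\{f(z)=0\}$. For a hyperbolic wall take $a_w=a$.

{\it The imaginary part}. Let $w$ be focus-focus. It passes through a point of maximal corank $k_e+k_h+2k_f$, where the torus of (Z2) has isotropy of dimension at least $k_e+k_f$. The isotropy acts effectively on the tangent space, with imaginary eigenvalues. So its linearization contains the rotations of all elliptic and focus-focus blocks. Hence some Hamiltonian $\mu$ of the torus action, vanishing on $N$, has the same covector as $\im f(z)$.

At any $p\in N_w$, the flow of $\mu-\im f(z)$ fixes $p$, lies in a compact group, and has unipotent linearization. It is therefore trivial, and $\mu=\im f(z)$ near $p$. Take $a_w=a+i\mu$. $\blacksquare$

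\section{Simplest singularities and their reductions}\label{s:simplest}

We fix four {\sc standard components}. The regular one is $T^*(\R/\Z)$, with form $dI\wedge d\theta$ and moment map $I$. The elliptic one is a disk in the elliptic block. The hyperbolic and focus-focus ones are
$$P_\K=\{(x,y)\in\K^2:\ |x|,|y|<2,\ |xy|<1/8\}/\sim,$$
where $(x,y)\sim(1/y,xy^2)$ for $1/2<|y|<2$. The gluing preserves $dx\wedge dy$ and $f=xy$, and $f$ has compact fibers. The singular leaf is a figure eight in $P_\R$ and a once-pinched torus in $P_\C$.

Write $(P_w,\omega_w)$ for the standard component of the type of a wall $w$, and $o$ for its singular point. Let $\Gamma_w$ be $\{\pm1\}$ if $w$ is hyperbolic, and the unit circle otherwise. It acts on $P_w$ by $z\mapsto gz$ in the elliptic case and by $(x,y)\mapsto(gx,g^{-1}y)$ in the other cases, preserving $\omega_w$ and $f$.

\begin{define}
Let $(P,\Omega)$ be a finite direct product of standard components, with the product form and product moment map $H$. A {\sc constraint} is a submanifold $C\subset P$ which is locally the zero set of first integrals with independent differentials. It is coisotropic. A {\sc reduction} of $P$ is the target $X$ of a surjective submersion $C\to X$ whose fibers are the characteristic leaves of $C$.
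\end{define}

The form $\Omega|_C$ descends to a symplectic form on $X$. The map $H$ descends too, and the components of its level sets foliate $X$. We say that a singularity {\sc is a reduction} if it is symplectomorphic, with its foliation, to a neighborhood of a compact leaf in some such $X$.

\begin{prop}\label{prop:converse}
Every compact leaf of a reduction is nondegenerate and tame.
\end{prop}

{\it Proof}. Near a point of $C$, let $z$ stand for the coordinates on those components which are at $o$. On the other components use canonical coordinates $(J,\vartheta)$, where the $J_i$ are components of $H$. A first integral does not depend on $\vartheta$, and its differential at our point is a combination of the $dJ_i$. So, for some splitting $J=(J',J'')$, the constraint is a graph $J''=R(z,J')$, where $R$ consists of first integrals.

The slice $\{\vartheta''=\mathrm{const}\}$ is transverse to the characteristics in $C$. The coordinates $(z,J',\vartheta')$ on it form a chart of $X$ as in Theorem \ref{thm:local}. The components of $H$ include the $n$ functions $q=(f(z),J')$. Hence $n$ generic linear combinations of them form a nondegenerate moment map near a compact leaf.

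The characteristic flows preserve the locus where a given component is at $o$. So each wall lies in the image of one such locus. The function $f$ of that component descends to a global first integral, equal to $f(z)$ in the charts just built. Up to sign and conjugation it is the required $a_w$. $\blacksquare$

{\bf Remark}. The proof also works if arbitrary singularities as in (Z1) are admitted as components. Indeed, in those the function $f(z)$ at each singular point can be taken to be a function of the moment map (see \cite{CV} for the hyperbolic case).

\section{Maps to the simplest singularities}\label{s:maps}

In this section $U$ is tame. For a non-elliptic block $z=(x,y)$ of $w$ put $\tilde y=y\,a_w/f(z)$. This is smooth because $\varphi_w$ is flat, and $x\tilde y=a_w$.

\begin{prop}\label{prop:maps}
For each wall $w$ there are a principal $\Gamma_w$-bundle $E_w\to U$ and an equivariant map $\pi_w:E_w\to P_w$ with $f\circ\pi_w=a_w$, such that:

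a) $\pi_w\ne o$ over $N\setminus N_w$;

b) if $z$ is a block of $w$ at $p\in N_w$, then over a neighborhood of $p$ we have $\pi_w=gz$ in the elliptic case and $\pi_w=(gx,g^{-1}\tilde y)$ otherwise, where $g$ is a smooth nonvanishing function on $E_w$.
\end{prop}

{\it Proof}. Two elliptic blocks $z,z'$ of $w$ are both equivariant for the circle action of $a_w$. So $z'=gz$ with $g$ smooth and $|g|=1$. These functions $g$ define $E_w$ near $N_w=N$, and the blocks define $\pi_w$.

Now let $w$ be non-elliptic, and let $z,z'$ be two of its blocks near a point of $N_w$. The set $\{a_w=0\}$ has two sheets, and the flow of $\re a_w$ distinguishes them. Hence $\{x'=0\}=\{x=0\}$. For $\K=\R$ it follows that $x'=gx$ with $g$ smooth. For $\K=\C$, note that $x'=x\tilde y/\tilde y'$ near the points where $x=0$, $y\ne0$. So all derivatives $\partial_{\bar x}^kx'$ vanish at those points, and by continuity on $\{x=0\}$. This again makes $x'$ divisible by $x$. In both cases $g\ne0$, and $(x',\tilde y')=(gx,g^{-1}\tilde y)$.

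Using a partition of unity, rescale the pairs $(x,\tilde y)$ by positive functions, in the same way, so that all transition functions have modulus one. We obtain a principal $\Gamma_w$-bundle over a compact neighborhood $\mathcal N$ of $N_w$, and an equivariant map $(\xi,\eta)$ from it to $\K^2$ with $\xi\eta=a_w$. Over $N\cap\mathcal N$ this map vanishes only over $N_w$. Choose $\delta<1$ and shrink $U$ so that $\max(|\xi|,|\eta|)>\delta$ over $U\cap\partial\mathcal N$, and $|a_w|<\delta^2/8$ on $U$.

Take a smooth function $\beta$ with $\beta(t)=1$ for $t\le\delta/2$, $\beta(t)=t$ for $t\ge\delta$, and $t\le\beta(t)\le1$ in between. Over $U\cap\mathcal N$ put
$$\pi_w=\left(\frac{\beta(|\eta|)}{\beta(|\xi|)}\,\xi,\ \frac{\beta(|\xi|)}{\beta(|\eta|)}\,\eta\right)\in P_\K .$$
Where $|\xi|\ge\delta$ this equals $g\cdot(1,a_w)$ with $g=\xi/|\xi|$. Where $|\eta|\ge\delta$ it equals $g\cdot(a_w,1)$ with $g=|\eta|/\eta$. The points $(1,a_w)$ and $(a_w,1)$ coincide in $P_\K$. So $g$ trivializes the bundle near $\partial\mathcal N$. Extend $E_w$ over the rest of $U$ as the trivial bundle, and $\pi_w$ by the formula $g\cdot(1,a_w)$. $\blacksquare$

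\begin{prop}\label{prop:extend}
On some finite covering of $U$, every germ of a first integral at a point of the central leaf extends to a first integral near the whole leaf.
\end{prop}

{\it Proof}. Form a double covering $\widehat P$ of $P_\R$ from two copies of its chart, letting the gluing pass from each copy to the other. The gluing preserves the sign of $x$ where $f>0$ and reverses it where $f<0$. Define $\ell=\mathrm{sign}\,x$, except on the part $f<0$ of the second copy, where $\ell=-\mathrm{sign}\,x$. This is a well-defined locally constant function on $\widehat P\cap\{f\neq0\}$.

Pass to a finite covering $U'$ on which, for every hyperbolic wall $w$ of $U$, the bundle $E_w$ has a section and $\pi_w$ lifts to $\widehat P$. We obtain locally constant functions $\ell_w$ on $\{a_w\ne0\}$.

Consider a small box in $U'$. The functions $a_w$ of the walls through its center, together with suitable components of $F$, form a moment map $\widetilde F$ of the box. A leaf of the box is determined by the value of $\widetilde F$ and the signs of $x$ in the hyperbolic blocks with $a_w\neq0$. By Proposition \ref{prop:maps} b), these signs are determined by the $\ell_w$. But $\widetilde F$ and the $\ell_w$ are defined on $U'$. They therefore give a continuous map $r$ from $U'$ to the leaf space of the box, constant on leaves and extending the natural projection, with $\widetilde F\circ r=\widetilde F$. By Lemma \ref{lem:transfer}, $b\circ r$ extends the given germ $b$. $\blacksquare$

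\section{Action-angle coordinates}\label{s:aa}

We consider a tame singularity under one of two assumptions:

(A) the system is analytic or has no hyperbolic wall, and $a_w=Q_w\circ F$;

(B) every germ of a first integral at a point of $N$ extends to $U$.

\noindent Let $U'$ be the fiber product of the double coverings $E_w\to U$ of the hyperbolic walls. It may be disconnected.

\begin{thm}\label{thm:aa}
There are a surjective submersion $\rho:E\to U'$ with connected fibers, factoring through all the $E_w$, first integrals $I_1,\dots,I_m$ on $U$ with $I_i=F_i$ for $i\le n$, and functions $\theta_j:E\to\R/\Z$ such that
\begin{equation}\label{eq:aa}
\rho^*\omega=\sum_w\pi_w^*\omega_w+\sum_{j=1}^m dI_j\wedge d\theta_j .
\end{equation}
In case (A), $E$ is the fiber product of the $E_w$, the $\theta_j$ are invariant under the deck group of $U'$, and the $I_j$ are functions of $F$, analytic if the system is.
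\end{thm}

{\it Proof}. Let $E_0\to U$ be the fiber product of the $E_w$ for the non-hyperbolic walls. It is a principal torus bundle. Let $N_0\subset E_0$ be the preimage of $N$. For hyperbolic $w$ the map $\pi_w$ is defined on $E_0$ up to sign. So
$$\sigma=\omega-\sum_w\pi_w^*\omega_w$$
is a well-defined $2$-form on $E_0$. Let $\mathcal I$ be the sheaf of $1$-forms $\sum h_i\,dF_i$ with smooth $h_i$. It contains the differentials of first integrals.

{\it Step 1: local primitives in $\mathcal I$}. Work near a point of $N_0$ over $p$, with a chart at $p$. Below, $\log$ means $\log|\cdot|$ for real arguments and any branch for complex ones. We use $dx\wedge dy=d\log x\wedge df=-d\log y\wedge df$.

Suppose $p\in N_w$, with block $z$ and $g$ as in Proposition \ref{prop:maps} b). Then $\pi_w^*\omega_w-z^*\omega_w=d\kappa_w$, where
$$\kappa_w=\re(\log g\;da_w)+\log|x|\,d\varphi_w$$
in the non-elliptic case, and $\kappa_w=-\arg g\;da_w$ in the elliptic case. The term $\log|x|\,d\varphi_w=\sum\log|x|\,\partial_i\varphi_w\,dF_i$ lies in $\mathcal I$, because $\varphi_w$ is flat along $\{x=0\}$.

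Suppose $p\notin N_w$. Then one of the coordinates $x(\pi_w)$, $y(\pi_w)$ is nonzero. So $\pi_w^*\omega_w=d\kappa_w$, where
$$\kappa_w=\re(\log x(\pi_w)\,da_w)\quad\text{or}\quad\kappa_w=-\re(\log y(\pi_w)\,da_w).$$
Thus $\sigma=d\iota$ near our point, with $\iota=-\sum\vartheta_i\,dJ_i-\sum_w\kappa_w\in\mathcal I$.

{\it Step 2: their differences}. Let $\iota,\iota'$ be two such primitives near a point of $N_0$. Then $\iota-\iota'=db$, with $b$ vanishing at that point. Since $db\in\mathcal I$, the function $b$ comes from a local first integral on $U$. We claim that $b$ is the restriction of a global first integral $S$, which in case (A) is a function of $F$.

In case (B) this is the assumption. Without hyperbolic walls it is Proposition \ref{prop:int} c). In the analytic case $\varphi_w=0$, and the non-analytic function $g$ cancels from $\kappa_w-\kappa'_w$. What remains is $\re(\lambda\,da_w)$, where $\lambda$ is a constant multiple of one of the following: $1$, the logarithm of a nonvanishing block coordinate, or the logarithm of a transition function $x'/x$ or $z'/z$. So $b$ is analytic, and Proposition \ref{prop:int} c) applies again.

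Choose finitely many primitives, defined near compact sets whose interiors cover $N_0$. Each $e\in N_0$ has a neighborhood $O_e$ which misses those compact sets not containing $e$, and on which all differences of the remaining primitives have the form $dS$. Take a finite open cover $\{B_\lambda\}$ of $N_0$ refining both $\{O_e\}$ and the cover by interiors, and shrink $U$ so that it covers $E_0$. We get primitives $\iota_\lambda\in\mathcal I$ on $B_\lambda$ with
$$\iota_\lambda-\iota_\mu=dS_{\lambda\mu}\ \text{ on }B_\lambda\cap B_\mu,$$
where the $S_{\lambda\mu}=-S_{\mu\lambda}$ are global first integrals vanishing on $N$.

{\it Step 3: integral cocycles}. We arrange that
\begin{equation}\label{eq:cocycle}
S_{\lambda\mu}=\sum_j n^j_{\lambda\mu}S_j ,
\end{equation}
where the $S_j$ are first integrals and the $n^j$ are integer $1$-cocycles of the cover.

In case (A), shrink the $B_\lambda$ slightly, and then $U$, so that for each nonempty triple intersection the original three sets meet in $N_0$. Then $S_{\lambda\mu}+S_{\mu\nu}+S_{\nu\lambda}$ is a function of $F$ vanishing near a point of $N$, so it vanishes on $U$. Thus $(S_{\lambda\mu})$ is a cocycle of the finite nerve, with values in a real vector space of functions of $F$. The real cocycles have a basis of integer ones, which gives (\ref{eq:cocycle}). Put $E_1=E_0$.

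In case (B) this sum may fail to vanish away from the triple intersection, so we remove the triple intersections. Choose a manifold $Y$ covered by connected open sets $Y_\lambda$, such that any two meet and no three do. For example, thicken a complete graph in $\R^3$. Put
$$E_1=\bigcup_\lambda B_\lambda\times Y_\lambda\subset E_0\times Y .$$
The projection $E_1\to E_0$ is a surjective submersion with connected fibers. Pull $\iota_\lambda$ back to $B_\lambda\times Y_\lambda$. The nerve of this cover is a graph, so every $1$-cochain is a cocycle. Hence (\ref{eq:cocycle}) holds, with one index $j$ for each edge.

{\it Step 4: the angles}. By a partition of unity, choose functions $\theta_j^\lambda$ on the sets of the cover of $E_1$ with $\theta_j^\lambda-\theta_j^\mu=n^j_{\lambda\mu}$. They define maps $\theta_j':E_1\to\R/\Z$. By (\ref{eq:cocycle}), the forms $\iota_\lambda-\sum\theta_j^\lambda\,dS_j$ agree on overlaps. They give a global section of $\mathcal I$, which by another partition of unity is $\sum h_i\,dF_i$ with global $h_i$. Differentiating,
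$$\sigma=\sum_i dF_i\wedge d(-h_i)+\sum_j dS_j\wedge d(-\theta'_j).$$
On $E=E_1\times_UU'$ all the $\pi_w$ are single-valued, and this is (\ref{eq:aa}). $\blacksquare$

\section{Symplectic decomposition}\label{s:main}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $U$ be a nondegenerate singularity of an IHS with $n$ degrees of freedom, of any rank and Williamson type, and not assumed topologically stable.

a) Some finite covering of $U$ is a reduction of a direct product of standard components if and only if some finite covering of $U$ is tame.

b) This is the case if the system is real-analytic, or has no hyperbolic wall, or if $U$ is topologically stable.

c) In the first two cases of b), the product $P$ has one singular component $P_w$, with moment map $f_w$, for each wall of $U$. The constraint $C$ is an open subset of a regular level set
\begin{equation}\label{eq:level}
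f_w=Q_w(I_1,\dots,I_n),\qquad I_j=S_j(I_1,\dots,I_n)\quad(j>n),
\end{equation}
where the germs $Q_w,S_j$ are analytic if the system is. It is a disk bundle over a principal torus bundle over the covering. The covering is normal, with group $\Gamma\subset(\Z/2)^h$, where $h$ is the number of hyperbolic walls. The action of $\Gamma$ is induced by a component-wise symplectic action on $P$.
\end{thm}

{\it Proof}. Necessity in a) is Proposition \ref{prop:converse}, and b) follows from a) and Propositions \ref{prop:analytic} and \ref{prop:stable}. For sufficiency, Proposition \ref{prop:extend} lets us assume (A) or (B). Theorem \ref{thm:aa} then gives a map $(\pi_w,I_j,\theta_j)$ from $E$ to a product $P$ of standard components.

Add further regular components, on which $I_j=0$ and the $\theta_j$ are the coordinates of an embedding of $E$ in a small cube. Then $E$ is embedded in $P$, and $\Omega|_E=\rho^*\omega$ by (\ref{eq:aa}). Let $H=(H_1,\dots,H_{n'})$ be the moment map of $P$, where $\dim P=2n'$. Each $H_j|_E$ is a first integral of $U$, and the $F_i$ are among them. It remains to thicken $E$ to a constraint.

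{\it Local equations}. Cover $U$ by finitely many small boxes, over which the conclusions of Proposition \ref{prop:maps} hold. Let $e\in E$ lie over one of them, with center $p$. Call {\sc basic} the components $P_w$ with $p\in N_w$, together with regular components whose momenta $F_i$ complete these $a_w$ to a moment map of the box. The basic components carry $n$ of the functions $H_j$.

A leaf of the box is determined by the values of these $n$ functions and the signs of the hyperbolic coordinates $x$. The same is true in the product of the basic components, with the singular ones restricted to neighborhoods of $o$. So by Lemma \ref{lem:transfer}, for each non-basic $j$ there is a local first integral $R_j$ of the basic components such that $H_j=R_j$ on $E$ near $e$.

The non-basic components are at regular points at $e$. Hence the $n'-n$ first integrals $H_j-R_j$ have independent differentials. Their zero set $Z_e$ is coisotropic of dimension $n'+n$, and it contains $E$ near $e$.

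{\it The characteristic directions}. Let $\mathcal K_e\subset T_eZ_e$ be the characteristic space. The quotient $T_eZ_e/\mathcal K_e$ has dimension $2n$, which is also the rank of $\Omega|_E$. Therefore
\begin{equation}\label{eq:tangent}
T_eZ_e=T_eE+\mathcal K_e,\qquad T_eE\cap\mathcal K_e=\ker d_e\rho .
\end{equation}
Define a subbundle $\Lambda\subset E\times\R^{n'}$ of rank $n'-n$ by
$$\Lambda_e=\Big\{t:\ \sum_j t_j\,\partial_i(H_j|_E)=0\text{ at $e$, for }i=1,\dots,n\Big\}.$$
It involves no choices. By the chain rule, $\Lambda_e$ is spanned by the coefficient vectors of the forms $d(H_j-R_j)$ with respect to $dH_1,\dots,dH_{n'}$. So $t\mapsto X_{t\cdot H}(e)$ is an isomorphism $\Lambda_e\to\mathcal K_e$. These coefficients are first integrals. Hence, for $t\in\Lambda_e$, the trajectory of $X_{t\cdot H}$ through $e$ stays for small times in a characteristic leaf of $Z_e$.

{\it The constraint}. Let $\nu\subset\Lambda$ be the orthogonal complement of the subbundle corresponding to $\ker d\rho$. Send $(e,t)\in\nu$ to the image of $e$ under the time-one flow of $t\cdot H$. By (\ref{eq:tangent}), near $(e,0)$ this is a local diffeomorphism onto $Z_e$. It is an embedding on the zero section. So it is an embedding on a neighborhood of the zero section, which we take to be a bundle of open balls.

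The image $C$ is locally open in the $Z_e$, and is therefore a constraint. The composite $C\to E\to U'$ is a surjective submersion. Its fibers are connected, tangent to the characteristics, and of dimension $n'-n$. So they are the characteristic leaves. The reduced form is $\omega$, since this can be checked on $E$. The reduced foliation is that of $F$. Restricting to one connected component of $U'$, we obtain a).

{\it Proof of c)}. In case (A), equations (\ref{eq:level}) hold on $E$, and hence on $C$, because the flows preserve $H$. They comprise $n'-n$ real equations, whose differentials are independent near $e$. Indeed, the equations for $I_j$ and for the walls missing $p$ each have a nonzero differential in their own component, and the $dQ_w$ of the walls through $p$ are independent. So $C$ is open in this level set. The manifold $E$ is a principal torus bundle over $U'$.

The group $(\Z/2)^h$ acts on $E$, and on the hyperbolic components through the $\Gamma_w$. Split the coordinates of the auxiliary embedding of $E$ into parts transforming by characters of this group. Let the group act on the corresponding regular components by $(I,\theta)\mapsto\pm(I,\theta)$, and trivially on the remaining components. The whole construction is then equivariant. Let $\Gamma$ be the stabilizer of the chosen component of $U'$. $\blacksquare$

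\section{Smooth singularities without a decomposition}\label{s:examples}

We conclude by showing that tameness is a real restriction for smooth systems.

\begin{thm}\label{thm:counter}
There are smooth nondegenerate singularities with three degrees of freedom such that:

a) for the first, no finite covering is homeomorphic, with its foliation, to a reduction of a product of standard components;

b) for the second, the foliation is that of a reduction, but no finite covering is symplectomorphic to a reduction.
\end{thm}

{\it Proof}. Both are flat perturbations of one splitting singularity, which we describe first.

Let $e_+$ and $e_-$ be the open loops of the figure eight in $P_\R$, formed by the positive and the negative half-axes. Choose smooth functions $h_\pm:P_\R\to\R/\Z$ which vanish on $e_\mp\cup\{o\}$, and go once around $\R/\Z$ along $e_\pm$, with positive derivative along the flow. Near $o$ we take $h_\pm=b(\pm x)-b(\pm y)$, where $b(t)=e^{-1/t}$ for $t>0$ and $b(t)=0$ otherwise. Put $h=h_++h_-$ and $f_i=f(z_i)$, and let
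$$\Sigma=\{h_+(z_1)+h(z_2)+h(z_3)=1/2\}\subset P_\R^3 .$$
At each point of $\Sigma$ one of the three terms is nonzero. So, where the $f_i$ are small, $\Sigma$ is a hypersurface transverse to the flow of $f_1+f_2+f_3$.

Thus $M=\Sigma\times\R/\Z$ is a cross-section to the characteristics of the constraint $I=f_1+f_2+f_3$ in $P_\R^3\times T^*(\R/\Z)$. It is a reduction, with form
$$\omega=\Omega|_\Sigma+d(f_1+f_2+f_3)\wedge d\theta ,$$
where $\Omega$ is the product form of $P_\R^3$. By the proof of Proposition \ref{prop:converse}, $F=(f_1,f_2,f_3)$ is a nondegenerate moment map.

{\it Two homotopic paths}. For $0<|s|\le1/2$ let $c(s)$ be the point of $e_{\mathrm{sign}\,s}$ where $h=|s|$, and let $c(0)=o$. With $u=1/2-|s|$ and $\theta=0$, consider the paths
$$\gamma_\tau(s)=\big(c(\tau u),\ c(s),\ c((1-\tau)u)\big),\qquad0\le\tau\le1 .$$
They lie in one leaf $N\subset F^{-1}(0)$, and all have the endpoints $p_\pm=(o,c(\pm1/2),o)$. The path $\gamma_1$ lies in the wall $W=\{z_3=o\}$. Consequently, in any covering, a lift of $\gamma_0$ has both ends on the same wall $W'$ over $W$.

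On $\gamma_0$ we have $z_1=o$. For small $t>0$, replace this coordinate by $(-\sqrt t,-\sqrt t)$, where $h_+=0$. We obtain a path $\gamma^t$ in $F^{-1}(t,0,0)$, close to $\gamma_0$, with ends $p^t_\pm\in W$.

{\it A first integral near $W$}. Let $\psi=e^{-1/f}$ on the component of $\{f>0\}\subset P_\R$ bordering $e_-$, and $\psi=0$ elsewhere. Consider points near $N$ with $z_3$ close to $o$. If $z_1\in\mathrm{supp}\,\psi$, then $h_+(z_1)$ and $h(z_3)$ are close to $0$, so $z_2$ is close to $c(1/2)$ or to $c(-1/2)$. Put $\Psi=\psi(z_1)$ in the first case, and $\Psi=0$ at all other points with $z_3$ close to $o$. This is a first integral near $W$, flat along $N$, with
$$\Psi(p^t_+)=e^{-1/t},\qquad\Psi(p^t_-)=0 .$$
Let $\chi$ be a bump function of $z_3$ with small support, equal to $1$ near $o$.

a) Put $F'=(f_1,f_2,f_3+\Psi\chi)$ and $\omega'=\Omega|_\Sigma+d(F'_1+F'_2+F'_3)\wedge d\theta$. On a regular level set of $F'$ each $z_i$ moves along a curve, so these level sets are Lagrangian for $\omega'$. The pair $(\omega',F')$ agrees with $(\omega,F)$ to infinite order along $N$. So it is an IHS near $N$, and $N$ is a nondegenerate leaf. Where $\chi=1$ the foliation is locally unchanged.

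Modify the part of $\gamma^t$ near $p_+^t$ as follows. Move $z_3$ from the separatrix to the nearby curve $f+e^{-1/t}\chi=0$, and slide $z_2$ along $e_+$ so as to stay in $\Sigma$. We get a path in a leaf of $F'$, which tends to $\gamma_0$ as $t\to0$. It starts at $p_-^t\in W$ and ends at a point near $p_+$ where $f_3=-e^{-1/t}$.

Suppose that a finite covering is homeomorphic to a reduction. By Propositions \ref{prop:top} and \ref{prop:converse}, it carries a continuous function $a$, constant on leaves, which near $W'$ vanishes exactly on the local leaves meeting $W'$. Lift our path. Then $a=0$ at its start, and hence at its end. But its end is close to the lift of $p_+$ on $W'$, and $f_3\neq0$ there, so its local leaf misses $W'$. This is a contradiction.

b) Keep $F$, and put $\omega''=\omega+d(\Psi\chi\,x_3\,dy_3)$. The leaves remain Lagrangian, and $\omega''-\omega$ is flat along $N$. So we again have a nondegenerate singularity.

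Suppose that a finite covering is tame, and let $a$ be the first integral attached to $W'$. The ends of the lift of $\gamma^t$ lie on $W'$ and on a common leaf. At these two points $da=df_3=0$, while $df_1,df_2$ are independent, so $\partial_1a=\partial_2a=0$. The symplectic normal plane to $W'$ is the $z_3$-plane. On it the quadratic part of $a$ is $\partial_3a\cdot x_3y_3$, and $\omega''=(1+\Psi)\,dx_3\wedge dy_3$.

By tameness the linearized field of $a$ has eigenvalues $\pm1$ on this plane. Hence $|\partial_3a|=1+\Psi$ at both points. But $\partial_3a$ is constant on the leaf, while $\Psi$ takes different values at them. So no finite covering is tame, and by Proposition \ref{prop:converse} none is a reduction. $\blacksquare$

\end{document}
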